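\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\Hub}{{\cal H}}
\newcommand{\Vg}{V^\text{glob}}

\title{Cancelling Supergravity Contributions to Inflation\\ \Large{general criteria and a sharp limit in the Jordan frame}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In the Jordan frame, the F-term potential is the sum of its globally supersymmetric value and a negative supergravity contribution. For single-field inflation with a quadratic frame function and an untuned polynomial superpotential $W$, Das, Domcke and Dutta showed that this contribution vanishes precisely when $W$ does. We study the problem for arbitrary frame functions and superpotentials, and include the directions orthogonal to the inflaton. On the complex inflaton plane we prove that the criterion $W=0$ has a single exception, the conformal cubic model. Along a real trajectory there is no restriction on $W$: every analytic trajectory of positive energy is free of the contribution in a suitable Jordan frame. Our main result is that the cancellation never extends to the mass matrix. For any number of fields and slow-roll parameter $\epsilon\le4/3$, the contribution affects one or two real directions and has an eigenvalue at or below $-(2-\sqrt{3\epsilon})^2\Hub^2$, where $\Hub$ is the Hubble rate. This bound is optimal and independent of the K\"ahler curvature. We construct a stable plateau model, driven by the inflaton F-term alone, in which the contribution vanishes along the trajectory, and a hybrid model in which it vanishes for all values of the inflaton and waterfall fields.}

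\begin{document}
\maketitle

\section{Introduction}

Inflation driven by a scalar field with a non-minimal coupling to gravity~\cite{Bezrukov} gives a simple account of the nearly scale-invariant primordial fluctuations. Any supersymmetric version of this idea must be formulated in supergravity, where the scalar potential generically acquires mass terms of the order of the Hubble rate~\cite{Copeland}. Jordan frame supergravity~\cite{EJ09,FKLMP1,FKLMP2} is well suited to keeping track of these terms. In the canonical superconformal supergravity (CSS) models, the Jordan frame potential consists of the potential of global supersymmetry and a single negative term $\Delta V_J$~\cite{EJ12,BDS}. It is then natural to ask when this term is absent.

Das, Domcke and Dutta~\cite{DDD} answered this question for single-field inflation, finding that $\Delta V_J=0$ is equivalent to a vanishing superpotential along the trajectory. In particular, models driven by the F-term of the inflaton could not be protected. Their argument assumes a frame function which is quadratic in the inflaton, a polynomial superpotential, and the absence of correlations between the two. They proposed relaxing the first two assumptions as a task for future work. They also stressed that their criterion does not control the orthogonal directions, and gave a tribrid model whose waterfall field is destabilized.

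What is known about the orthogonal directions comes from two sources. Tachyons have been found in individual models~\cite{FKLMP1,EJ12,BDS}, and can be removed by quartic terms in the frame function~\cite{Lee,FKLMP2}. Einhorn and Jones~\cite{EJ12} noted that $\Delta V_J$ may be negative next to a trajectory on which it vanishes, but left the general stability analysis open. Independently of any frame, the sgoldstino bound~\cite{Covi,Borghese} limits the lightest scalar mass in terms of the K\"ahler curvature; it was applied to Higgs inflation in Ref.~\cite{BenDayan}. This bound concerns the total mass, and becomes arbitrarily weak for suitable curvature. More recent Jordan frame constructions~\cite{Kallosh26,KL26} decouple the frame function from the K\"ahler potential and prescribe the scalar potential freely, so that the comparison with global supersymmetry does not arise. We are not aware of a general statement on whether $\Delta V_J$ can be cancelled beyond the trajectory.

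In this paper we show that the answer depends on where the cancellation is required. On the complex inflaton plane, the criterion of Ref.~\cite{DDD} survives the removal of all three assumptions, up to one exceptional model. On the real trajectory alone, the cancellation can always be arranged. In the full mass matrix it is impossible during slow roll: $\Delta V_J$ lowers at least one squared mass by about $4\Hub^2$ or more, whatever the frame function, the superpotential and the number of fields. Model building can decide which field receives this contribution, and can compensate it by other terms, but cannot remove it.

Sec.~\ref{sec:frame} gives the scalar potential for a general frame function. In Sec.~\ref{sec:criteria} we derive the criteria for complex and real trajectories. Sec.~\ref{sec:orth} contains the bound on the mass matrix, together with a no-go result for strictly canonical kinetic terms. Two explicit models are worked out in Sec.~\ref{sec:examples}, and Sec.~\ref{sec:concl} concludes. The optimality of the bound is shown in App.~\ref{app}.

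\section{Supergravity with a general frame function}
\label{sec:frame}

We consider ${\cal N}=1$, $d=4$ supergravity with chiral fields $z^\alpha$ at tree level, keep only the F-term potential, and set $M_{pl}=1$. For a frame function $\Phi(z,\bar z)<0$ and the K\"ahler potential $K=-3\ln(-\Phi/3)$, the Jordan frame Lagrangian is~\cite{FKLMP1,FKLMP2}
\begin{equation}
\frac{{\cal L}_J}{\sqrt{-g_J}}=\Phi\Big(-\frac R6+{\cal A}_\mu^2\Big)-\Phi_{\alpha\bar\beta}\,\partial_\mu z^\alpha\partial^\mu\bar z^{\bar\beta}-V_J\,,
\end{equation}
where subscripts denote derivatives and ${\cal A}_\mu=\text{Im}(\Phi_\alpha\partial_\mu z^\alpha)/\Phi$. The Jordan and Einstein frame potentials are related by
\begin{equation}
V_J=\frac{\Phi^2}{9}V_E\,,\qquad V_E=e^K\big(\|{\cal D}W\|^2-3|W|^2\big)\,,\qquad {\cal D}_\alpha W=W_\alpha+K_\alpha W\,.
\label{eq:VE}
\end{equation}
The norm $\|\cdot\|$ will always refer to the metric $K_{\alpha\bar\beta}$.

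Our standing assumption is that $\Phi_{\alpha\bar\beta}$ is positive definite. This says that $\Phi$ is the K\"ahler potential of a ghost-free globally supersymmetric theory, with which the supergravity model can be compared. The CSS models have
\begin{equation}
\Phi=-3+\textstyle\sum_\alpha|z^\alpha|^2+J(z)+\bar J(\bar z)
\label{eq:CSS}
\end{equation}
with $J$ holomorphic. Ref.~\cite{DDD} takes $J=\chi\phi^2/2$ for the inflaton $\phi$, and adds a term $-\zeta|X|^4$ for a stabilizer field $X$.

With $\Phi^{\alpha\bar\beta}$ the inverse of $\Phi_{\alpha\bar\beta}$, we define
\begin{equation}
\Phi^\alpha=\Phi^{\alpha\bar\beta}\Phi_{\bar\beta}\,,\qquad \bar W^\alpha=\Phi^{\alpha\bar\beta}\bar W_{\bar\beta}\,,\qquad \sinh^2\!\rho=\frac{\Phi^\alpha\Phi_\alpha}{|\Phi|}\,,\quad\rho\ge0\,,
\end{equation}
and write $\Phi^{\bar\alpha}$, $W^{\bar\alpha}$ for the conjugate vectors. The K\"ahler metric and its inverse are
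\begin{equation}
K_{\alpha\bar\beta}=\frac{3}{|\Phi|}\Big(\Phi_{\alpha\bar\beta}+\frac{\Phi_\alpha\Phi_{\bar\beta}}{|\Phi|}\Big)\,,\qquad
K^{\alpha\bar\beta}=\frac{|\Phi|}{3}\Big(\Phi^{\alpha\bar\beta}-\frac{\Phi^\alpha\Phi^{\bar\beta}}{|\Phi|\cosh^2\!\rho}\Big)\,.
\label{eq:metric}
\end{equation}
Inserting these and $K_\alpha=3\Phi_\alpha/|\Phi|$ into Eq.~\eqref{eq:VE} gives $V_J=\Vg+\Delta V_J$, with
\begin{equation}
\Vg=\bar W^\alpha W_\alpha\,,\qquad \Delta V_J=-\frac{|f|^2}{|\Phi|\cosh^2\!\rho}\,,\qquad f=\Phi^\alpha W_\alpha-3W\,.
\label{eq:split}
\end{equation}
This is the formula of Refs.~\cite{EJ12,BDS}, with $\delta_{\alpha\bar\beta}$ replaced by $\Phi_{\alpha\bar\beta}$. The function $\bar f$ is proportional to the F-term of the conformal compensator. We call a subset of field space \emph{protected} if $f=0$ on it.

We will need three further consequences of Eq.~\eqref{eq:metric}. From $K^{\alpha\bar\beta}K_{\bar\beta}=\Phi^\alpha/\cosh^2\!\rho$ and $\Phi^\alpha{\cal D}_\alpha W=f+3W\cosh^2\!\rho$, we obtain
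\begin{equation}
f=\cosh^2\!\rho\,\big(K^{\alpha\bar\beta}K_{\bar\beta}{\cal D}_\alpha W-3W\big)\,.
\label{eq:fK}
\end{equation}
Next, at a protected point the goldstino direction $K^{\alpha\bar\beta}{\cal D}_{\bar\beta}\bar W$ equals $|\Phi|\bar W^\alpha/3$. Finally, since $3\Phi_{\alpha\bar\beta}/|\Phi|=K_{\alpha\bar\beta}-K_\alpha K_{\bar\beta}/3$, our standing assumption is equivalent to
\begin{equation}
K_{\alpha\bar\beta}>0\qquad\text{and}\qquad\|K_\alpha\|^2<3\,.
\label{eq:pos}
\end{equation}

\section{General criteria for a vanishing contribution}
\label{sec:criteria}

The condition $f=0$ may be imposed for all complex values of the inflaton, or only along the real curve which the fields follow. The two requirements turn out to be very different.

\subsection{The complex inflaton and $\langle W\rangle=0$}
\label{sec:complex}

We divide the fields into stabilizers $X^i$ and dynamical fields $z^a$, and denote by $\Sigma$ a connected open part of the locus $X^i=0$. We assume $\Phi_{X^i}=0$ on $\Sigma$, as holds whenever $\Phi$ is even under $X\to-X$. Differentiating along $\Sigma$ shows that $\Phi_{\alpha\bar\beta}$ is block diagonal there, so $\Phi^{X^i}=0$. Thus $f|_\Sigma$ depends only on the restrictions of $\Phi$ and $W$ to $\Sigma$, and $W|_\Sigma=0$ is sufficient for protection.

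For the converse, consider first a single dynamical field $\phi$, with $\Phi$ and $W$ otherwise arbitrary. Protection of $\Sigma$ means
\begin{equation}
\Phi_{\bar\phi}\,W_\phi=3W\,\Phi_{\phi\bar\phi}\,.
\end{equation}
Suppose that $W\ne0$ at some point. Then $W_\phi\neq0$ there as well, and $\psi=W^{1/3}$ is a local coordinate. In this coordinate the condition reads $\Phi_{\bar\psi}=\psi\,\Phi_{\psi\bar\psi}$, or $\partial_\psi(\Phi_{\bar\psi}/\psi)=0$. Hence $\Phi_{\psi\bar\psi}=\Phi_{\bar\psi}/\psi$ is antiholomorphic. Being real, it is a constant $c>0$. It follows that $\Phi_{\bar\psi}=c\psi$, $\Phi_\psi=c\bar\psi$, and so $\Phi=c|\psi|^2-c_0$ with $c_0>0$. After constant rescalings,
\begin{equation}
\Phi=-3+|\psi|^2\,,\qquad W=\lambda\psi^3\,.
\label{eq:cubic}
\end{equation}
This model indeed has $f\equiv0$~\cite{FKLMP2}. We conclude that \emph{the complex inflaton plane is protected if and only if either $W$ vanishes on it, or the theory restricted to it is locally the conformal cubic model~\eqref{eq:cubic}.} If $\Phi|_\Sigma$ has the form~\eqref{eq:CSS}, the second case requires $|d\psi/d\phi|=\text{const}$, so that $\psi$ and $J$ are affine in $\phi$. For every other $J$, protection is equivalent to $W|_\Sigma=0$.

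For several dynamical fields a complete solution can be given in the class~\eqref{eq:CSS}. Let $\Sigma$ be a ball. Since $f$ is analytic, $z$ and $\bar z$ can be varied independently in $f=0$, so that
\begin{equation}
\big(z^a+\overline{J_a(z')}\,\big)W_a(z)=3W(z)\qquad\text{for all }z,z'\in\Sigma\,.
\label{eq:polar}
\end{equation}
Let $S$ be the complex span of the vectors $\overline{J_a(z')}-\overline{J_a(z'')}$, and choose unitary coordinates $(z_\parallel,z_\perp)$ along and orthogonal to $S$. Subtracting two copies of Eq.~\eqref{eq:polar} shows that $W$ does not depend on $z_\parallel$. By the definition of $S$, $\partial J/\partial z_\perp$ is constant, and a shift of $z_\perp$ removes this linear term. Eq.~\eqref{eq:polar} then becomes Euler's equation. Hence $\Sigma$ is protected only if
\begin{equation}
J=J(z_\parallel)\,,\qquad W|_\Sigma=W(z_\perp)\ \text{ homogeneous of degree three}\,,
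\end{equation}
and substitution shows that these conditions are also sufficient.

\subsection{Real trajectories}
\label{sec:real}

For the frame function of Ref.~\cite{DDD} and real $\phi$, one has $f=(1+\chi)\phi W_\phi-3W$. Besides $W=0$, this vanishes for $W\propto\phi^{3/(1+\chi)}$, which is a tuning of the kind set aside there. For general frame functions such solutions exist for every model.

Consider any theory with a real-analytic K\"ahler potential, and any compact, regular, embedded analytic arc $\gamma$ in a coordinate chart, along which $V_E>0$. The transformation
\begin{equation}
K\to K+\Lambda+\bar\Lambda\,,\qquad W\to e^{-\Lambda}W\,,\qquad\Phi\to|e^{-\Lambda/3}|^2\,\Phi\,,
\label{eq:Ktrafo}
\end{equation}
with $\Lambda(z)$ holomorphic, leaves the Einstein frame theory unchanged but selects a new Jordan frame. The use of this freedom to simplify the compensator sector is familiar, see e.g.\ Ref.~\cite{Cheung}. Here we use it to set $f=0$ along $\gamma$.

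We complete the tangent of $\gamma$ to a basis by analytic vectors $e_i$, and continue $\gamma$ and $e_i$ to complex values of the curve parameter $\phi$. The map $(\phi,X^i)\mapsto\gamma(\phi)+X^ie_i(\phi)$ provides holomorphic coordinates near the arc, which now lies at real $\phi$ and $X^i=0$. Since $V_E>0$ implies ${\cal D}W\ne0$, we may define along the arc
\begin{equation}
k_\alpha=\frac{3\bar W\,{\cal D}_\alpha W}{\|{\cal D}W\|^2}\,.
\label{eq:k}
\end{equation}
The differences $k_\alpha-K_\alpha$ are analytic functions of the real variable $\phi$. Let $c_\alpha(\phi)$ be their holomorphic continuations, and take
\begin{equation}
\Lambda=\int^\phi c_\phi(\phi')\,d\phi'+X^ic_i(\phi)\,.
\end{equation}
After the transformation~\eqref{eq:Ktrafo} we have $K_\alpha=k_\alpha$ on the arc. There,
\begin{equation}
\|k\|^2=\frac{9|W|^2}{\|{\cal D}W\|^2}<3\,,\qquad K^{\alpha\bar\beta}\,\overline{k_\beta}\,{\cal D}_\alpha W=3W\,,
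\end{equation}
where the inequality is equivalent to $V_E>0$. By Eq.~\eqref{eq:pos} the new frame is admissible near the arc, and by Eq.~\eqref{eq:fK} the arc is protected.

We may finally repeat the choice of coordinates, taking $\phi$ to be the arc length in the new metric $\Phi_{\alpha\bar\beta}$ and the basis to be orthonormal. Then $\Phi_{\alpha\bar\beta}=\delta_{\alpha\bar\beta}$ along the trajectory. The auxiliary field ${\cal A}_\mu$ vanishes there whenever $k_\phi$ is real.

In summary, \emph{every analytic trajectory with $V_E>0$ is protected in some Jordan frame}. This holds for curved and multi-field trajectories, for $W\ne0$, and for any distribution of the vacuum energy among the F-terms. There is no conflict with Ref.~\cite{DDD}, where the frame function is fixed in advance. It does mean that a restriction valid for all frame functions must involve the neighbourhood of the trajectory.

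\section{Supergravity effects orthogonal to the trajectory}
\label{sec:orth}

At any point with $V_E>0$ we define
\begin{equation}
\Hub^2=\frac{V_E}{3}\,,\qquad \epsilon=\|\partial_\alpha\ln V_E\|^2\,,\qquad\mu=\frac{m_{3/2}}{\Hub}\,,\qquad m_{3/2}=e^{K/2}|W|\,.
\end{equation}
Thus $\epsilon$ is the usual potential slow-roll parameter, built from the full gradient. The mass matrix is the covariant Hessian of $V_E$ in canonically normalized fields. It splits into the Hessian of $9\Vg/\Phi^2$, which includes the effect of the non-minimal coupling, and that of $9\Delta V_J/\Phi^2$. We call the latter the supergravity contribution to the mass matrix, and denote its lowest eigenvalue by $\Delta m^2_\text{min}$.

\subsection{A universal bound on the mass matrix}
\label{sec:bound}

Consider a protected point with $V_E>0$. The gradient of $\Delta V_J$ vanishes there, so the connection drops out of its Hessian. Along the real direction with holomorphic components $v^\alpha$, Eq.~\eqref{eq:split} gives
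\begin{equation}
\Delta m^2(v)=-\frac{9\,|df(v)|^2}{|\Phi|^3\cosh^2\!\rho\;\|v\|^2}\,,\qquad df(v)=v^\alpha\partial_\alpha f+\bar v^{\bar\alpha}\partial_{\bar\alpha}f\,.
\label{eq:dm}
\end{equation}
The contribution is therefore negative semi-definite and of rank at most two, however many fields there are. A direction is free of it precisely when $df(v)=0$. This includes the tangent of a protected trajectory, so the eigenvectors with non-zero eigenvalue are orthogonal to the trajectory.

The key point is that $df$ cannot be chosen freely. Let $\nabla$ be the connection of the metric $\Phi_{\alpha\bar\beta}$. Then $\nabla_\beta\Phi^\alpha=\delta^\alpha_\beta$ and $\nabla_\beta\bar W^\alpha=0$, so that
\begin{equation}
\partial_\beta f=\Phi^\alpha\,\nabla_\beta W_\alpha-2W_\beta\,,\qquad\partial_\beta\Vg=\bar W^\alpha\,\nabla_\beta W_\alpha\,.
\label{eq:derivs}
\end{equation}
As $\nabla_\beta W_\alpha$ is symmetric, it can be eliminated. This yields an identity valid at every point of field space,
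\begin{equation}
P\equiv\bar W^\beta\partial_\beta f=\Phi^\alpha\partial_\alpha\Vg-2\Vg\,.
\label{eq:identity}
\end{equation}
At a protected point, $\Vg$ and $V_J=\Phi^2V_E/9$ have the same value and the same gradient. Using $\Phi^\alpha\partial_\alpha\ln\Phi^2=-2\sinh^2\!\rho$, we find
\begin{equation}
P=V_J\,\big(\Phi^\alpha\partial_\alpha\ln V_E-2\cosh^2\!\rho\big)\,.
\label{eq:P}
\end{equation}
Eq.~\eqref{eq:metric} gives $\|\Phi^\alpha\|^2=3\sinh^2\!\rho\cosh^2\!\rho$, and the Cauchy--Schwarz inequality leads to
\begin{equation}
|P|\ge V_J\cosh\rho\,\big(2\cosh\rho-\sqrt{3\epsilon}\,\sinh\rho\big)\,.
\label{eq:Pbound}
\end{equation}
The right-hand side is strictly positive for $\epsilon\le4/3$.

We now evaluate Eq.~\eqref{eq:dm} along the goldstino directions $v^\alpha=e^{i\theta}\bar W^\alpha$. Here $df(v)=e^{i\theta}P+e^{-i\theta}Q$ with $Q=W^{\bar\alpha}\partial_{\bar\alpha}f$, and a suitable $\theta$ gives $|df(v)|=|P|+|Q|$. To compute $\|v\|$ we use $\Phi^\alpha W_\alpha=3W$, $\Hub^2=3V_J/\Phi^2$ and $\mu^2=9|W|^2/(|\Phi|V_J)$. These imply
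\begin{equation}
\|\bar W^\alpha\|^2=\frac{3V_J}{|\Phi|}(1+\mu^2)\,,\qquad\mu\le\sinh\rho\,,
\label{eq:norm}
\end{equation}
where the second relation is the Cauchy--Schwarz inequality $|\Phi^\alpha W_\alpha|^2\le\Phi^\alpha\Phi_\alpha\,\Vg$. Combining Eqs.~\eqref{eq:dm}, \eqref{eq:Pbound} and \eqref{eq:norm}, we arrive at the main result of this paper: \emph{at every protected point with $V_E>0$ and $\epsilon\le4/3$,}
\begin{equation}
\Delta m^2_\text{min}\;\le\;-\frac{\big(2\cosh\rho-\sqrt{3\epsilon}\,\sinh\rho\big)^2}{1+\mu^2}\,\Hub^2\;\le\;-\big(2-\sqrt{3\epsilon}\big)^2\,\Hub^2\,.
\label{eq:main}
\end{equation}
The last step uses $\sinh\rho\le\cosh\rho$ and $1+\mu^2\le\cosh^2\!\rho$. The K\"ahler curvature does not appear. For $\epsilon<10^{-2}$, for example, the contribution is below $-3.3\,\Hub^2$ in every model. App.~\ref{app} shows that the first inequality is attained for all allowed values of $\epsilon$, $\rho$ and $\mu$.

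The bound is stronger in two common situations. If $W=0$, then $\mu=0$, and the identity
\begin{equation}
\big(2\cosh\rho-\sqrt{3\epsilon}\sinh\rho\big)^2=4-3\epsilon+\big(2\sinh\rho-\sqrt{3\epsilon}\cosh\rho\big)^2
\end{equation}
gives
\begin{equation}
\Delta m^2_\text{min}\le-(4-3\epsilon)\,\Hub^2\,.
\label{eq:W0}
\end{equation}
If instead the contribution has rank one, $df(v)$ vanishes for some $\theta$, and hence $|Q|=|P|$. Both bounds in Eq.~\eqref{eq:main} are then multiplied by four. This always applies to a protected trajectory of a single chiral field.

Eq.~\eqref{eq:Pbound} also settles whether all directions can be protected at once. If $\Delta V_J$ and its Hessian vanish at a point with $V_E>0$, then $P=0$. This requires $\rho>0$ and
\begin{equation}
\epsilon\ge\frac43\coth^2\!\rho>\frac43\,.
\label{eq:43}
\end{equation}
In particular, a theory with $V_J=\Vg$ on an open set has no slow-roll point in that set. The cubic model~\eqref{eq:cubic} has exactly $\epsilon=\frac43\coth^2\!\rho$, so the constant $4/3$ cannot be improved.

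Similarly, if a complex submanifold is protected, $df$ vanishes on its tangent space. At slow-roll points the goldstino direction can then not be tangent to it. Protecting the complex inflaton thus always requires a non-zero F-term for some other field. This establishes the need for a stabilizer, found in Ref.~\cite{DDD}, for arbitrary frame functions.

In summary, slow roll allows all but one or two real directions to be free of supergravity contributions, and no more. The remaining directions need not be unstable, since the other part of the mass matrix may compensate. We next show that this is not possible with canonical kinetic terms.

\subsection{Canonical kinetic terms}
\label{sec:canonical}

In this subsection $f$ need not vanish. We use the sgoldstino bound, Eq.~(2.16) of Ref.~\cite{Covi}. If $\eta$ is the lowest eigenvalue of the full mass matrix divided by $V_E>0$, it states that
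\begin{equation}
\eta\le-\frac23+\frac{4}{\sqrt3}\frac{\mu\sqrt\epsilon}{\sqrt{1+\mu^2}}+\frac{\epsilon}{1+\mu^2}+(1+\mu^2)\Big(\frac23-{\cal R}\Big)\,,
\label{eq:Covi}
\end{equation}
with $W=0$ included by continuity. Here ${\cal R}=R_{\alpha\bar\beta\gamma\bar\delta}n^\alpha\bar n^{\bar\beta}n^\gamma\bar n^{\bar\delta}$ is the curvature along the unit goldstino vector $n$, and $R_{\alpha\bar\beta\gamma\bar\delta}=K_{\alpha\bar\beta\gamma\bar\delta}-K^{\sigma\bar\tau}K_{\alpha\gamma\bar\tau}K_{\sigma\bar\beta\bar\delta}$. For $\epsilon\le4/3$, the sum of the two $\epsilon$-dependent terms increases with $\mu$ and is at most $4\sqrt{\epsilon/3}$.

The frame function~\eqref{eq:CSS} can be written as
\begin{equation}
-\Phi=T+\bar T-\textstyle\sum_\alpha|z^\alpha|^2\,,\qquad T=\tfrac32-J(z)\,.
\end{equation}
Every CSS field space is therefore a complex hypersurface in the no-scale manifold with coordinates $(T,z^\alpha)$, which has ${\cal R}=2/3$ in all directions. By the Gauss equation, the curvature of a complex submanifold differs from the ambient one by the squared norm of the second fundamental form~\cite{KN}. In the present sign convention this gives ${\cal R}\ge2/3$.

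Let us add a term $-\zeta(X^\dagger X)^2$ for some of the fields, and evaluate at $X^i=0$. To leading order in $X$ it changes $K$ by $-3\zeta(X^\dagger X)^2/|\Phi|$, which affects only the fourth derivatives. It thus shifts ${\cal R}$ by $-\frac43\zeta|\Phi|q^2$, where $q=3\sum_i|n^{X^i}|^2/|\Phi|\in[0,1]$ measures the share of these fields in the goldstino. For $\epsilon\le4/3$ we obtain
\begin{equation}
\eta\le-\frac23+4\sqrt{\frac\epsilon3}+\frac43\,\zeta|\Phi|\,q^2(1+\mu^2)\,.
\label{eq:nogo}
\end{equation}

For $\zeta=0$, \emph{every point with $V_E>0$ and $\epsilon<1/12$ has a tachyonic direction}, for any $J$, any $W$ and any number of fields. The same holds for any $\zeta$ if the stabilizers carry no F-term, $q=0$. With the frame function of Ref.~\cite{DDD}, slow roll driven solely by the F-term of the inflaton is thus always unstable.

The conclusion extends to D-flat points of gauge theories with invariant $\Phi$ and $W$. For a gauge Killing vector $\kappa^\alpha$, the D-term $D$ is proportional to $\kappa^\alpha K_\alpha$, and $\kappa^\alpha W_\alpha=0$. Hence $\bar n^{\bar\beta}\partial_{\bar\beta}D\propto\kappa^\alpha{\cal D}_\alpha W\propto WD=0$. The D-term potential then contributes neither to $\epsilon$ nor to the masses along $n$, from which Eq.~\eqref{eq:Covi} is derived. The instabilities found case by case in Refs.~\cite{FKLMP1,BenDayan,EJ12} are therefore a property of the whole class.

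\section{Two explicit models}
\label{sec:examples}

The contribution~\eqref{eq:main} has to be assigned to some field and compensated there. We illustrate two choices: the imaginary part of the inflaton, and a set of stabilizer fields. As usual for quartic stabilizing terms, the models are defined in a neighbourhood of the trajectory.

\subsection{Plateau inflation from the F-term of the inflaton}

We take a single chiral field $\phi=x+iy$ with
\begin{equation}
\Phi=-\frac32\big[A(\phi)+A(\bar\phi)\big]-\frac12(\phi-\bar\phi)^2-\zeta(x)\,y^4\,,
\end{equation}
where $A$ and $W$ are holomorphic and real on the real axis. This is Eq.~\eqref{eq:CSS} with $J=\frac32(1-A)-\frac12\phi^2$, supplemented by a quartic term of the type introduced by Ketov and Terada~\cite{KT}. The symmetry $y\to-y$ makes the real axis an exact trajectory, with canonical kinetic terms in the Jordan frame. It is protected if
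\begin{equation}
A'W'=-2W\,.
\label{eq:AW}
\end{equation}
The potential and the canonical Einstein frame inflaton $s$ are then given by
\begin{equation}
V_E=\frac{W'^2}{A^2}\,,\qquad\Big(\frac{ds}{dx}\Big)^2=G\equiv2K_{\phi\bar\phi}=\frac2A+\frac{3A'^2}{2A^2}\,.
\label{eq:VG}
\end{equation}

To find the mass of $y$, we write
\begin{equation}
\ln V_E=\ln|W'|^2-\ln\Phi_{\phi\bar\phi}+\frac23K+\ln\Big(1+\frac{\Delta V_J}{\Vg}\Big)
\end{equation}
and apply the Laplacian $G^{-1}(\partial_x^2+\partial_y^2)$ at $y=0$. The first term is harmonic, and $\Phi_{\phi\bar\phi}=1-3\zeta y^2+{\cal O}(y^4)$. On the axis $|\Phi|\cosh^2\!\rho=\frac32A^2G$, and $\partial_xf=0$ implies $\partial_yf=-2i\partial_{\bar\phi}f=i(3A''+2)W'$. With $\eta_s=V_{E,ss}/V_E$, the result is
\begin{equation}
\frac{m_y^2}{V_E}=\frac{6\zeta}{G}+\frac43+2\epsilon-\eta_s-\frac{4\,(3A''+2)^2}{3A^2G^2}\,.
\label{eq:my}
\end{equation}
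The last term is the supergravity contribution.

Any analytic potential $V(s)>0$ on a compact interval can be realized in this way. We solve the standard equation for the gravitino mass along a real direction, $w_s=\sqrt{(V+3w^2)/2}$. Its right-hand side is positive and grows only linearly in $w$, so an analytic solution exists on the whole interval. We then set
\begin{equation}
\ln A=-\int\frac{w}{w_s}\,ds\,,\qquad x=\int\frac{\sqrt{AV}}{2w_s}\,ds\,,\qquad W=A^{3/2}w\,.
\end{equation}
Since $dx/ds>0$, this defines analytic functions $A(x)$ and $W(x)$. Differentiation gives $W'=A\sqrt V$ and $A'=-2w\sqrt{A/V}$, from which Eqs.~\eqref{eq:AW} and \eqref{eq:VG} follow with $V_E=V$. A large enough constant $\zeta$ makes $y$ heavier than $\Hub$ on the entire interval.

An example with a supersymmetric Minkowski vacuum at $\phi=0$ is
\begin{equation}
W=\frac m3(1-A^3)\,,\qquad A''=-\frac13-\frac{2}{3A^3}\,,\qquad A(0)=1\,,\quad A'(0)=0\,.
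\end{equation}
The first integral $A^2A'^2=\frac23(1-A^3)$ is just Eq.~\eqref{eq:AW}. In terms of $u=A^3\in(0,1]$,
\begin{equation}
V_E=\frac23m^2(1-u)\,,\qquad G=\frac{1+u}{A^4}\,,\qquad\Big(\frac{du}{ds}\Big)^2=\frac{6u^2(1-u)}{1+u}\,,
\end{equation}
and the slow-roll parameters are
\begin{equation}
\epsilon=\frac{3u^2}{1-u^2}\,,\qquad\eta_s=-\frac{6u(1-u-u^2)}{(1-u)(1+u)^2}\,.
\end{equation}
Slow roll ends at $u=1/2$, and the number of e-folds obeys $6N=1/u-2-\ln(2u)$. At large $N$ this gives $n_s\simeq1-2/N$ and $r\simeq4/(3N^2)$, as in the Goncharov--Linde model~\cite{GL}. Choosing $\zeta=A(x)^{-4}$, Eq.~\eqref{eq:my} becomes
\begin{equation}
\frac{m_y^2}{V_E}=\frac{2+14u}{(1+u)^2}+\frac{6u}{(1-u)(1+u)^2}\ge2\,.
\end{equation}
Hence $m_y^2\ge6\Hub^2$ all the way from the plateau to the vacuum. This model is stable, has $W\ne0$, is driven entirely by the F-term of the inflaton, and has $\Delta V_J=0$ along its trajectory.

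It also provides a check of Sec.~\ref{sec:bound}. The last term of Eq.~\eqref{eq:my} gives
\begin{equation}
\Delta m^2_\text{min}=-4\Big(\frac{2-u}{1+u}\Big)^2\Hub^2\,.
\end{equation}
Here $\mu=\sinh\rho$ and $\tanh^2\!\rho=(1-u)/(1+u)$, so that $2-\sqrt{3\epsilon}\tanh\rho=(2-u)/(1+u)$. The rank-one version of the first inequality in Eq.~\eqref{eq:main} is thus saturated throughout inflation.

\subsection{Hybrid inflation from $W=X^ig_i$}

The tribrid model $W=\kappa X(H^2-M^2)+\lambda\phi^2H$ was found in Ref.~\cite{DDD} to be unstable at large $\phi$. In that regime the waterfall field $H$ carries the dominant F-term, so by Sec.~\ref{sec:bound} it receives the supergravity contribution. The remedy is to move all F-terms to separate fields. Using the stabilizer construction of Refs.~\cite{KYY,KLR} with several fields $X^i$, we take
\begin{equation}
W=X^ig_i(z)\,,\qquad\Phi=-3+\textstyle\sum_a|z^a|^2+J(z)+\bar J(\bar z)+X^\dagger X-\zeta(X^\dagger X)^2\,.
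\end{equation}
By Sec.~\ref{sec:complex} the whole locus $X^i=0$ is protected, with $V_J=V_0\equiv\sum_i|g_i|^2$ for all complex $z^a$. The symmetry $X\to e^{i\theta}X$ makes this a consistent truncation with a block-diagonal mass matrix.

To second order in $X$,
\begin{equation}
\Vg=V_0+2\zeta\big(V_0X^\dagger X+|W|^2\big)+\textstyle\sum_a|W_a|^2\,,\qquad f=\Phi^aW_a-2W\,.
\end{equation}
The Cauchy--Schwarz inequality gives $|\Delta V_J|\le\sum_a|W_a|^2+4|W|^2/|\Phi|$. Including the $X$-dependence of $\Phi^{-2}$, the terms of $V_E$ quadratic in $X$ are therefore at least
\begin{equation}
\frac{9}{\Phi^2}\Big[\Big(2\zeta+\frac2{|\Phi|}\Big)V_0X^\dagger X+\Big(2\zeta-\frac4{|\Phi|}\Big)|W|^2\Big]\,.
\end{equation}
With $0\le|W|^2\le V_0X^\dagger X$ and $K_{i\bar j}=3\delta_{ij}/|\Phi|$, all stabilizer masses obey
\begin{equation}
m_X^2\ge\min\big\{4\zeta|\Phi|-2,\;2\zeta|\Phi|+2\big\}\,\Hub^2\,.
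\label{eq:mX}
\end{equation}
No slow-roll assumption has entered, so this also holds during a waterfall transition. Stability is guaranteed for $\zeta|\Phi|>1/2$, and Eq.~\eqref{eq:nogo} shows that this threshold cannot be lowered as $\epsilon\to0$.

We now choose $z^a=(\phi,H)$, $J=\chi\phi^2/2$ with $\xi\equiv-(1+\chi)/6>0$, and
\begin{equation}
g_1=\kappa(H^2-M^2)\,,\qquad g_2=\lambda\phi^2\,,\qquad g_3=\lambda'\phi H\,,
\end{equation}
with positive parameters. At $H=0$ and $\phi=\varphi/\sqrt2$ real, we obtain the same inflaton potential as in the unstable tribrid model,
\begin{equation}
V_E=\frac{\kappa^2M^4+\lambda^2\varphi^4/4}{(1+\xi\varphi^2)^2}\,.
\label{eq:Vhyb}
\end{equation}
The real and imaginary parts of the waterfall field, however, now have the masses
\begin{equation}
m^2_{R,I}=\frac{\lambda'^2\varphi^2/2\mp2\kappa^2M^2}{1+\xi\varphi^2}+2\Hub^2\,.
\end{equation}
Both exceed $2\Hub^2$ for all $\varphi>2\kappa M/\lambda'$, however large. The potential~\eqref{eq:Vhyb} drives $\varphi$ down towards $\varphi_0^2=4\xi\kappa^2M^4/\lambda^2$. At that point $m_R^2<0$ provided that $M^2(1/3+\xi\lambda'^2/\lambda^2)<1$, so the waterfall instability sets in before $\varphi_0$ is reached. The supersymmetric vacua lie at $\phi=0$, $H=\pm M$.

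The remaining fields are stable. On $X^i=0$ we have $V_E=e^{2K/3}V_0$, and $\partial_\phi\partial_{\bar\phi}\ln V_0\ge0$ because $V_0$ is a sum of squared moduli of holomorphic functions. The squared masses of $\text{Re}\,\phi$ and $\text{Im}\,\phi$ thus add up to at least $4\Hub^2$, so the latter is heavy during slow roll. For real $\phi$ we have $|\Phi|\ge3-|H|^2$. By Eq.~\eqref{eq:mX}, $\zeta=1/2$ then ensures $m_X^2\ge\Hub^2$ for all $|H|^2\le3/2$.

\section{Conclusions \& Outlook}
\label{sec:concl}

We have determined how far the supergravity contribution to the Jordan frame potential can be cancelled, for frame functions restricted only by the absence of ghosts in the globally supersymmetric theory. On the complex inflaton plane, the cancellation is equivalent to $W=0$ except in the conformal cubic model. This extends the criterion of Ref.~\cite{DDD} to arbitrary frame functions and superpotentials, with no assumption about tuning. Along a real trajectory the cancellation can always be achieved by a choice of frame, and it is compatible with stable inflation driven by the inflaton F-term.

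The limitation common to all frames lies in the mass matrix. The identity~\eqref{eq:identity} ties the derivative of the compensator F-term along the goldstino direction to the vacuum energy. It implies the optimal bound~\eqref{eq:main}, and excludes a complete cancellation for $\epsilon\le4/3$. With strictly canonical kinetic terms, slow roll always comes with a tachyon. Quartic terms can compensate the contribution, and it can be directed away from the waterfall field of hybrid inflation.

Our results hold at tree level and for the potential slow-roll parameter. They do not exclude inflation along rapidly turning trajectories on steep potentials. Non-zero D-terms add to the potential and modify the sgoldstino bound~\cite{GRS}, and D-term inflation is known to be viable in CSS models~\cite{BDS}. It would be interesting to find the analogue of Eq.~\eqref{eq:main} in these cases, and to study the radiative stability of the relation~\eqref{eq:AW}.

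\appendix
\section{Optimality of the bound}
\label{app}

Fix $0\le\epsilon\le4/3$, $\rho\ge0$ and $0\le\mu\le\sinh\rho$. We construct a protected point with these values at which the first inequality in Eq.~\eqref{eq:main} is an equality.

Take $\Phi=-3+|z|^2$ and a point with $|z|^2=3\tanh^2\!\rho$. Then $\Phi^\alpha=z^\alpha$ and $f$ is holomorphic, so Eq.~\eqref{eq:dm} gives
\begin{equation}
\Delta m^2_\text{min}=-\frac{9\,\|\partial_\alpha f\|^2}{|\Phi|^3\cosh^2\!\rho}\,.
\label{eq:dmapp}
\end{equation}
For a quadratic superpotential, the values of $W$, $W_\alpha$ and $W_{\alpha\beta}$ at this point can be chosen freely.

If $\mu<\sinh\rho$, we use two fields. We choose $W_\alpha\ne0$ with $|z^\alpha W_\alpha|^2=\mu^2|\Phi|\Vg$ and set $W=z^\alpha W_\alpha/3$. The point is then protected and has the required value of $\mu$. Since $|z|^2=|\Phi|\sinh^2\!\rho$, the vectors $z^\alpha$ and $\bar W^\alpha$ are linearly independent. We demand
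\begin{equation}
\partial_\alpha\ln V_E=\sqrt\epsilon\;\frac{K_{\alpha\bar\beta}\,\bar z^{\bar\beta}}{\|z\|}\,,\qquad\partial_\alpha f=P\,\frac{K_{\alpha\bar\beta}\,W^{\bar\beta}}{\|\bar W^\gamma\|^2}\,,
\end{equation}
with $P$ given by Eq.~\eqref{eq:P}. Through Eq.~\eqref{eq:derivs}, these conditions prescribe the action of $W_{\alpha\beta}$ on the basis $\{z^\beta,\bar W^\beta\}$. The resulting matrix is symmetric if and only if Eq.~\eqref{eq:identity} holds, which is ensured by the choice of $P$. The first condition makes Eq.~\eqref{eq:Pbound} an equality, and the second gives $\|\partial_\alpha f\|=|P|/\|\bar W^\gamma\|$. Eqs.~\eqref{eq:dmapp} and \eqref{eq:norm} then reproduce the bound.

If $\mu=\sinh\rho$, one field suffices. We take $W'\ne0$ and $W=zW'/3$, and choose $W''$ such that $\partial_z\ln V_E$ has norm $\sqrt\epsilon$ and $z\,\partial_z\ln V_E\ge0$. Both equalities then hold automatically, and
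\begin{equation}
\Delta m^2_\text{min}=-\big(2-\sqrt{3\epsilon}\,\tanh\rho\big)^2\Hub^2\,.
\end{equation}
The limit $\rho\to\infty$ shows that the model-independent constant in Eq.~\eqref{eq:main} is the best possible. Likewise, $\mu=0$ and $\tanh\rho=\sqrt{3\epsilon}/2$ saturate Eq.~\eqref{eq:W0} for every $\epsilon<4/3$.

\begin{thebibliography}{99}

\bibitem{Bezrukov} F.~L.~Bezrukov and M.~Shaposhnikov, \emph{The Standard Model Higgs boson as the inflaton}, Phys.\ Lett.\ B \textbf{659} (2008) 703 [arXiv:0710.3755].

\bibitem{Copeland} E.~J.~Copeland, A.~R.~Liddle, D.~H.~Lyth, E.~D.~Stewart and D.~Wands, \emph{False vacuum inflation with Einstein gravity}, Phys.\ Rev.\ D \textbf{49} (1994) 6410 [astro-ph/9401011].

\bibitem{EJ09} M.~B.~Einhorn and D.~R.~T.~Jones, \emph{Inflation with non-minimal gravitational couplings in supergravity}, JHEP \textbf{03} (2010) 026 [arXiv:0912.2718].

\bibitem{FKLMP1} S.~Ferrara, R.~Kallosh, A.~Linde, A.~Marrani and A.~Van Proeyen, \emph{Jordan frame supergravity and inflation in NMSSM}, Phys.\ Rev.\ D \textbf{82} (2010) 045003 [arXiv:1004.0712].

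\bibitem{FKLMP2} S.~Ferrara, R.~Kallosh, A.~Linde, A.~Marrani and A.~Van Proeyen, \emph{Superconformal symmetry, NMSSM, and inflation}, Phys.\ Rev.\ D \textbf{83} (2011) 025008 [arXiv:1008.2942].

\bibitem{EJ12} M.~B.~Einhorn and D.~R.~T.~Jones, \emph{GUT scalar potentials for Higgs inflation}, JCAP \textbf{11} (2012) 049 [arXiv:1207.1710].

\bibitem{BDS} W.~Buchm\"uller, V.~Domcke and K.~Schmitz, \emph{Superconformal D-term inflation}, JCAP \textbf{04} (2013) 019 [arXiv:1210.4105].

\bibitem{DDD} K.~Das, V.~Domcke and K.~Dutta, \emph{Supergravity contributions to inflation in models with non-minimal coupling to gravity}, arXiv:1612.07075.

\bibitem{Lee} H.~M.~Lee, \emph{Chaotic inflation in Jordan frame supergravity}, JCAP \textbf{08} (2010) 003 [arXiv:1005.2735].

\bibitem{Covi} L.~Covi, M.~Gomez-Reino, C.~Gross, J.~Louis, G.~A.~Palma and C.~A.~Scrucca, \emph{Constraints on modular inflation in supergravity and string theory}, JHEP \textbf{08} (2008) 055 [arXiv:0805.3290].

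\bibitem{Borghese} A.~Borghese, D.~Roest and I.~Zavala, \emph{A geometric bound on F-term inflation}, JHEP \textbf{09} (2012) 021 [arXiv:1203.2909].

\bibitem{BenDayan} I.~Ben-Dayan and M.~B.~Einhorn, \emph{Supergravity Higgs inflation and shift symmetry in electroweak theory}, JCAP \textbf{12} (2010) 002 [arXiv:1009.2276].

\bibitem{Kallosh26} R.~Kallosh, \emph{Jordan frame in supergravity and cosmology}, arXiv:2605.04041.

\bibitem{KL26} R.~Kallosh and A.~Linde, \emph{New exponential and polynomial $\xi$-attractors}, arXiv:2605.04415.

\bibitem{Cheung} C.~Cheung, F.~D'Eramo and J.~Thaler, \emph{Supergravity computations without gravity complications}, Phys.\ Rev.\ D \textbf{84} (2011) 085012 [arXiv:1104.2598].

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II, Interscience (1969), Ch.~IX, \S9.

\bibitem{KT} S.~V.~Ketov and T.~Terada, \emph{Generic scalar potentials for inflation in supergravity with a single chiral superfield}, JHEP \textbf{12} (2014) 062 [arXiv:1408.6524].

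\bibitem{GL} A.~S.~Goncharov and A.~D.~Linde, \emph{Chaotic inflation in supergravity}, Phys.\ Lett.\ B \textbf{139} (1984) 27.

\bibitem{KYY} M.~Kawasaki, M.~Yamaguchi and T.~Yanagida, \emph{Natural chaotic inflation in supergravity}, Phys.\ Rev.\ Lett.\ \textbf{85} (2000) 3572 [hep-ph/0004243].

\bibitem{KLR} R.~Kallosh, A.~Linde and T.~Rube, \emph{General inflaton potentials in supergravity}, Phys.\ Rev.\ D \textbf{83} (2011) 043507 [arXiv:1011.5945].

\bibitem{GRS} M.~Gomez-Reino and C.~A.~Scrucca, \emph{Metastable supergravity vacua with F and D supersymmetry breaking}, JHEP \textbf{08} (2007) 091 [arXiv:0706.2785].

\end{thebibliography}
\end{document}
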